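\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_{>0}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Xs}{\mathbb{X}_0^{\mathrm{single}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rN}{\mathrm{N}}
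\newcommand{\ri}{\mathrm{i}}
\newcommand{\ext}{\mathrm{ext}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pair}[2]{\langle #1,\overline{#2}\rangle_{\X}}
\newcommand{\mean}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Optimal Frequency-Explicit Stability of Skeleton Integral Equations for Acoustic Transmission Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine how the stability of the single-trace skeleton equation for
three-dimensional acoustic transmission problems with $L^\infty$ coefficients depends on the
complex wave number $s$. Florian, Hiptmair and Sauter bounded its solution by
$|s|^{9/2}/(\Re s)^2$ times the data. We prove the bound $|s|^2/\Re s$, or $|s|^{5/2}/\Re s$ with
their rescaling of the data, for the equation and for all its conforming Galerkin
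discretizations. One fixed Lipschitz domain with \emph{constant} coefficients attains this bound
at \emph{every} $s$. For compact skeletons we also reach the imaginary axis: the frequencies in
$[k,2k]$ at which the solution operator has norm larger than $t$ form a set of measure at most
$Ck^4/t$. This estimate needs neither unique continuation nor homogeneity at infinity, and it is
optimal as well.
\end{abstract}

\section{Introduction}

\textbf{Setting.} We study the equation
\begin{equation}\label{pde}
-\dv(\A\nabla u)+s^2p\,u=0,\qquad s\in\Cp:=\{z\in\mathbb C:\Re z>0\},
\end{equation}
on a Lipschitz partition of a domain $\Omega\subset\R^3$, with prescribed jumps on the interfaces
and mixed boundary conditions. The coefficients are bounded, measurable and uniformly positive.
Florian, Hiptmair and Sauter \cite{FHS} reduce this problem to a non-local equation on the
skeleton of the partition. For $|s|\ge s_0>0$, their main theorem states that the skeleton form is
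coercive with constant $c\Re s/|s|^2$, that it is continuous with constant $C|s|^2/\Re s$, and
that the solution satisfies
\begin{equation}\label{old}
\|\mathbf u^{\mathrm{single}}\|_\X\le C\frac{|s|^{9/2}}{(\Re s)^2}\|\beta\|_\X .
\end{equation}

\textbf{Goal.} In convolution quadrature, powers of $|s|$ become time derivatives of the data.
Powers of $1/\Re s$ decide how closely the time-harmonic case can be approached. Our goals are
\begin{enumerate}[label=\alph*)]
\item to replace \eqref{old} by the best possible estimate,
\item to decide whether the coercivity and continuity constants can be improved, and
\item to find the best possible estimate that survives the limit $\Re s\to0$.
\end{enumerate}

\textbf{Main contributions.} Let $\sT(s)$ map the data of the transmission problem to the solution
of the skeleton equation. Theorem~\ref{thmA} shows that
\begin{equation}\label{new}
\|\sT(s)\|\le C\,|s|^2/\Re s ,
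\end{equation}
and improves the factor in \eqref{old}, where the data are rescaled, to $|s|^{5/2}/\Re s$. The same
bounds hold for all conforming Galerkin discretizations.

Theorem~\ref{thmC} shows that \eqref{new} is optimal. We construct a Lipschitz epigraph on which
the Neumann problem with $\A=\mathbb I$, $p=1$ satisfies the reverse inequality for all
$s\in\Cp$. With a suitable extension of $\A$, this example also attains the coercivity and
continuity constants of \cite{FHS}. For a bounded or an exterior domain we obtain the same lower
bounds in the region $\Re s\ge|s|^{-1}\log^4(2+|s|)$.

Closer to the imaginary axis, compact skeletons behave better than \eqref{new} at most
frequencies. Theorem~\ref{thmB} gives the weak-type estimate
\begin{equation}\label{weakintro}
\Bigl|\Bigl\{\omega\in[k,2k]:\sup_{0<\sigma\le\omega}\|\sT(\sigma+\ri\omega)\|>t\Bigr\}\Bigr|
\le C\frac{k^4}{t}\qquad(k\ge1,\ t>0).
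\end{equation}
It also holds for the Calder\'on operator and for the reciprocal inf-sup constant. Consequently
the skeleton equation is well posed at $s=\ri\omega$ for almost every $\omega$, with the bound
$C\omega^4\log^{1+\varepsilon}(1+\omega)$ outside a set of arbitrarily small measure.
Theorem~\ref{thmD} shows that \eqref{weakintro} is optimal, even with the supremum replaced by the
value at $\sigma=0$.

The closest earlier work, and the ideas that we borrow, are the following.
\begin{enumerate}[label=\arabic*)]
\item Estimates of this kind in the Laplace domain go back to Bamberger and Ha Duong \cite{BH}.
The piecewise constant case of \cite{FHS} is treated in \cite{EFHS}. Laliena and Sayas \cite{LS}
avoid the losses of the Lax--Milgram lemma by rewriting a Galerkin equation as a transmission
problem. A first-order version is developed in \cite{HQSS} and, for composite media, in
\cite{RSM}. Section~\ref{secpot} adapts this device and uses minimal extension norms as in
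\cite{G}. It leads quickly to \eqref{new}. The main work here lies in \eqref{weakintro} and in the
lower bounds.

\item Gr\"a\ss le, Hiptmair and Sauter \cite{GHS} admit $\Re s=0$ for media that are homogeneous
outside a ball. They assume uniqueness for the differential equation and derive the stability of
the skeleton equations from that of the transmission problem. For constant coefficients,
\cite{HMS} expresses the inverse of the single-trace operator through two transmission problems
and proves superalgebraic growth along a sequence of frequencies. Exceptional frequencies are
therefore unavoidable.

\item Polynomial bounds outside a set of small measure originate with Lafontaine, Spence and
Wunsch \cite{LSW}. The best such bound known to us for a first-kind equation is that of
Chandler-Wilde and Sadeghi \cite[\S2.1]{CS}. It concerns sound-soft scattering by an arbitrary
compact set and is $\omega^{8+\varepsilon}$ in three dimensions, in frequency-weighted norms. For
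Lipschitz boundaries, \eqref{weakE} below gives $\omega^3\log^{1+\varepsilon}(1+\omega)$ in such
norms. Our proof combines a Hilbert--Schmidt estimate in a layer one wavelength thick with a
classical weak-type inequality for operator-valued Herglotz functions, cf.\ \cite{N,AENSS}.

\item Our constant-coefficient examples are built from rings of small pits. They carry waves of
the kind that Maling and Craster \cite{MC} call whispering Bloch modes, and we control these by
Agmon's method \cite{Ag}. Many resonators are also combined in one obstacle in \cite{CS}, where no
Lipschitz constraint is imposed. Concentration of waves by rough coefficients appears in
\cite{CZ}. For smooth non-trapping boundaries the Neumann problem loses fewer powers of the
frequency than in our examples, see \cite{BSW}.
\end{enumerate}

\textbf{Outline.} Section~\ref{secset} recalls the skeleton equation, and Section~\ref{secpot}
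relates it to a skew-adjoint operator. Sections~\ref{secstab} and \ref{secaxis} contain the upper
bounds, and Section~\ref{secopt} contains the lower bounds. Section~\ref{secconc} lists what
remains open. The two constructions behind the lower bounds are carried out in the appendices.

\section{Setting}\label{secset}

\subsection{Function spaces and coefficients}

The Lipschitz domain $\Omega$ may be unbounded, and its boundary $\Gamma$ is split into
$\Gamma_\rD$ and $\Gamma_\rN$. It is partitioned into Lipschitz domains $\Omega_j$,
$1\le j\le n_\Omega$, with boundaries $\Gamma_j$ and outer normals $\bn_j$. We put
$\Omega_j^-:=\Omega_j$, $\Omega_j^+:=\R^3\setminus\overline{\Omega_j}$ and
$\Sigma:=\bigcup_j\Gamma_j$.

\begin{assumption}\label{ass}
For each $j$, the coefficients on $\Omega_j$ are restrictions of real measurable functions
$\A_j^\ext$ (symmetric) and $p_j^\ext$ on $\R^3$ with
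$\lambda\mathbb I\le\A_j^\ext\le\Lambda\mathbb I$ and $\lambda\le p_j^\ext\le\Lambda$, where
$\lambda>0$.
\end{assumption}

This assumption is in force throughout. We fix $s_0\in(0,1]$. Unless stated otherwise, the
constants $c,C>0$ depend only on $\lambda$, $\Lambda$, $s_0$ and the partition. The space
$H^{1/2}(\Gamma_j)$ has the norm given by
\[
\|\varphi\|_{1/2}^2:=\|\varphi\|_{L^2(\Gamma_j)}^2+|\varphi|_{1/2}^2,\qquad
|\varphi|_{1/2}^2:=\int_{\Gamma_j}\int_{\Gamma_j}\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^3},
\]
and $H^{-1/2}(\Gamma_j)$ has the dual norm $\|\cdot\|_{-1/2}$. The multi-trace space is
$\X:=\prod_jH^{1/2}(\Gamma_j)\times H^{-1/2}(\Gamma_j)$ with the product norm. The Hermitian form
\[
\pair{\phi}{\psi}:=\sum_j\langle\phi_{\rD;j},\overline{\psi_{\rN;j}}\rangle_{\Gamma_j}
+\langle\phi_{\rN;j},\overline{\psi_{\rD;j}}\rangle_{\Gamma_j}
\]
identifies $\X$ isometrically with its anti-dual. For a closed subspace $Y\subset\X$ we write
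$Y^\circ:=\{\phi:\pair\phi\psi=0\ \forall\psi\in Y\}$. Then $Y^{\circ\circ}=Y$.

\subsection{Traces and jumps}

We use the same trace theory as \cite{FHS}. The Dirichlet trace
$H^1(\Omega_j^\pm)\to H^{1/2}(\Gamma_j)$ and the normal trace
$\mathbf H(\Omega_j^\pm,\dv)\to H^{-1/2}(\Gamma_j)$ are bounded and onto. Moreover, for $k\ge s_0$
every $\varphi\in H^{1/2}(\Gamma_j)$ is the trace of some $v\in H^1(\Omega_j^\pm)$ with
\begin{equation}\label{lift}
\|\nabla v\|_{L^2}^2+k^2\|v\|_{L^2}^2\le Ck\|\varphi\|_{1/2}^2 ,
\end{equation}
see \cite[Prop.~2.5.1]{Sayas}. For non-compact boundaries these properties are part of what we mean
by a Lipschitz domain. They hold for Lipschitz epigraphs, as one sees by flattening.

Let $\cO$ be the \emph{disjoint} union of the $2n_\Omega$ sets $\Omega_j^\pm$. On the copies
$\Omega_j^\pm$ we write $\A$ and $p$ for $\A_j^\ext$ and $p_j^\ext$. Let
$\cH:=L^2(\cO)\times L^2(\cO)^3$ carry the scalar product
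\[
\bigl((u,\bq),(v,\mathbf r)\bigr):=\int_\cO p\,u\bar v+\A^{-1}\bq\cdot\bar{\mathbf r}
\]
and the norm $\|\cdot\|$. On $\cD:=H^1(\cO)\times\mathbf H(\cO,\dv)$ we define
\[
\cL(u,\bq):=(p^{-1}\dv\bq,\ \A\nabla u).
\]
For $U=(u,\bq)\in\cD$, let $\gamma^\pm U\in\X$ collect the traces $(u,\bq\cdot\bn_j)$ taken from
$\Omega_j^\pm$. Jump and mean are $[U]:=\gamma^-U-\gamma^+U$ and
$\mean U:=\frac12(\gamma^-U+\gamma^+U)$. (Our jump has the opposite sign to that in \cite{FHS}.)
The map $U\mapsto([U],\mean U)$ takes $\cD$ onto $\X^2$, and integration by parts gives
\begin{equation}\label{green}
(\cL U,V)+(U,\cL V)=\pair{[U]}{\mean V}+\pair{\mean U}{[V]}\qquad\forall U,V\in\cD .
\end{equation}

\subsection{The Calder\'on operator and the skeleton equation}

The solutions of $\cL U=sU$ are exactly the fields $U=(s^{1/2}u,s^{-1/2}\A\nabla u)$, where
$u\in H^1(\cO)$ solves \eqref{pde}. Thus $\gamma^\pm U$ are the frequency-scaled Cauchy traces used
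in \cite{FHS}. For each $\psi\in\X$ there is exactly one such field with $[U]=\psi$, namely the
one given by the layer potentials $\mathsf S_j(s)\psi_{\rN;j}-\mathsf D_j(s)\psi_{\rD;j}$. The
Calder\'on operator of \cite{FHS} maps its jump to its mean:
\begin{equation}\label{cald}
\mean U=\sC(s)[U]\qquad\text{whenever }\cL U=sU .
\end{equation}

The single-trace space $\Xs$ consists of all $(v|_{\Gamma_j},\mathbf w\cdot\bn_j)_j$, where
$v\in H^1(\Omega)$ vanishes on $\Gamma_\rD$ and $\mathbf w\in\mathbf H(\Omega,\dv)$ has zero normal
trace on $\Gamma_\rN$. It is closed, and $\pair\cdot\cdot$ vanishes on it, see \cite[\S5]{FHS} and
\cite{CHJ}. Hence every closed subspace $Y\subset\Xs$ satisfies $Y\subset Y^\circ$. We call $Y$ a
\emph{product space} if $(\psi_\rD,\psi_\rN)\in Y$ implies $(\psi_\rD,0)\in Y$. Examples are
$\{0\}$, $\Xs$ and the usual boundary element spaces.

\begin{definition}
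Let $Y\subset\Xs$ be a closed subspace. For $\beta,b\in\X$, the elements $\sT_Y(s)\beta$ and
$\sR_Y(s)b$ of $Y$ are the solutions of
\begin{align}
\pair{(\sC(s)-\tfrac12)(\sT_Y(s)\beta+\beta)}{\psi}&=0&&\forall\psi\in Y,\label{eqT}\\
\pair{\sC(s)\sR_Y(s)b}{\psi}&=\pair b\psi&&\forall\psi\in Y.\label{eqR}
\end{align}
The index is omitted for $Y=\Xs$. With operator norms taken in $\X$, we set
\[
\kappa_Y(s):=\max\{\|\sT_Y(s)\|,\|\sR_Y(s)\|,\|\sC(s)\|\}.
\]
\end{definition}

The number $\|\sR_Y(s)\|$ is the reciprocal of the inf-sup constant of the skeleton form on $Y$.
The element $\beta+\sT(s)\beta$ is the scaled Cauchy trace of the solution of the transmission
problem with data $\beta$. In the skeleton equation of \cite{FHS} the data are rescaled once more,
and the unknown in \eqref{old} is
\begin{equation}\label{usingle}
\mathbf u^{\mathrm{single}}=\sT(s)\beta(s),\qquad\beta(s):=(s^{-1/2}\beta_{\rD;j},\,s^{1/2}\beta_{\rN;j})_j .
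\end{equation}

\section{Potentials and skew-adjoint realizations}\label{secpot}

For a closed subspace $Y\subset\X$, let $\cL_Y$ be the restriction of $\cL$ to
\[
\cD_Y:=\{U\in\cD:\ [U]\in Y,\ \mean U\in Y^\circ\}.
\]

\begin{lemma}\label{skew}
The operator $\cL_Y$ is skew-adjoint in $\cH$.
\end{lemma}

\begin{proof}
It is densely defined and, by \eqref{green}, skew-symmetric. Let $V$ lie in the domain of
$\cL_Y^*$. Testing with smooth, compactly supported $U$ shows that $V\in\cD$ and
$\cL_Y^*V=-\cL V$. So the right-hand side of \eqref{green} vanishes for all $U\in\cD_Y$. Since
$([U],\mean U)$ ranges over $Y\times Y^\circ$, we get $\mean V\in Y^\circ$ and
$[V]\in Y^{\circ\circ}=Y$.
\end{proof}

For $k>0$ we introduce an energy norm on $\cD$ and its trace norm on $\X^2$:
\[
\|U\|_k^2:=k\|U\|^2+k^{-1}\|\cL U\|^2,\qquad
\tn{(a,b)}_k:=\inf\{\|G\|_k:[G]=a,\ \mean G=b\}.
\]

\begin{proposition}\label{prop}
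Let $s\in\Cp$ and $(a,b)\in\X^2$. There is exactly one $U\in\cD$ with
\begin{equation}\label{tp}
\cL U=sU,\qquad[U]-a\in Y,\qquad\mean U-b\in Y^\circ .
\end{equation}
For every $G\in\cD$ with $[G]=a$ and $\mean G=b$ it is given by
\begin{equation}\label{rep}
U=G+(s-\cL_Y)^{-1}(\cL-s)G .
\end{equation}
Let $m_Y(s)$ be the norm of $\sM_Y(s):(a,b)\mapsto([U],\mean U)$ with respect to
$\tn\cdot_{|s|}$. Then
\begin{equation}\label{universal}
m_Y(s)\le4\,|s|/\Re s .
\end{equation}
\end{proposition}

\begin{proof}
Problem \eqref{tp} says that $U-G\in\cD_Y$ and $(s-\cL_Y)(U-G)=(\cL-s)G$. By Lemma~\ref{skew},
$s-\cL_Y$ has an inverse of norm at most $1/\Re s$. Put $k=|s|$. Then
$\|(\cL-s)G\|\le\sqrt{2k}\,\|G\|_k$, and therefore
\[
\|U\|_k=\sqrt{2k}\,\|U\|\le\bigl(\sqrt2+2k/\Re s\bigr)\|G\|_k .
\]
Take the infimum over $G$.
\end{proof}

The estimate \eqref{universal} holds for all $s\in\Cp$ and does not depend on the geometry, the
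coefficients or $Y$. The next lemma transfers it to the norm of $\X$.

\begin{lemma}\label{transfer}
Let $Y\subset\Xs$ be a closed subspace and $s\in\Cp$. Then \eqref{eqT} and \eqref{eqR} are uniquely
solvable, and
\begin{equation}\label{blocks}
\begin{gathered}
\sM_{\{0\}}(s)(a,b)=(a,\sC(s)a),\qquad\sM_Y(s)(0,b)=(\sR_Y(s)b,\,*),\\
\sM_Y(s)(\beta,\tfrac12\beta)=(\beta+\sT_Y(s)\beta,\,*).
\end{gathered}
\end{equation}
If $|s|\ge s_0$, then $\kappa_Y(s)\le C|s|\,\bigl(1+m_Y(s)+m_{\{0\}}(s)\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{cald}, problem \eqref{tp} is equivalent to finding $\alpha=[U]-a\in Y$ with
$\sC(s)(\alpha+a)-b\in Y^\circ$. This gives the first two identities. For
$(a,b)=(\beta,\frac12\beta)$ the condition reads
$(\sC(s)-\frac12)(\alpha+\beta)+\frac12\alpha\in Y^\circ$. It is equivalent to \eqref{eqT} because
$\alpha\in Y\subset Y^\circ$.

The last assertion follows from \eqref{blocks} once we know that
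\begin{equation}\label{compare}
c\,k^{-1/2}\|(a,b)\|_{\X^2}\le\tn{(a,b)}_k\le Ck^{1/2}\|(a,b)\|_{\X^2}\qquad(k\ge s_0).
\end{equation}
Now $ck^{-1/2}\|G\|_1\le\|G\|_k\le Ck^{1/2}\|G\|_1$, and $\|\cdot\|_1$ is equivalent to the norm of
$H^1(\cO)\times\mathbf H(\cO,\dv)$. Since the trace map is bounded and onto, \eqref{compare}
follows.
\end{proof}

\section{Stability of the single-trace formulation}\label{secstab}

\begin{theorem}\label{thmA}
Let $s\in\Cp$ with $|s|\ge s_0$, and let $Y\subset\Xs$ be a closed subspace. Then
\begin{equation}\label{A1}
\kappa_Y(s)\le C\frac{|s|^2}{\Re s},
\end{equation}
with $C$ independent of $s$ and $Y$. In particular, the solution \eqref{usingle} satisfies
\begin{equation}\label{A2}
\|\mathbf u^{\mathrm{single}}\|_\X\le C\frac{|s|^{5/2}}{\Re s}\|\beta\|_\X .
\end{equation}
The Galerkin error obeys
\begin{equation}\label{A3}
\|\sT(s)\beta-\sT_Y(s)\beta\|_\X\le(1+\kappa_Y(s))\inf_{\phi\in Y}\|\sT(s)\beta-\phi\|_\X .
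\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{prop} and Lemma~\ref{transfer} give \eqref{A1}. Since
$\|\beta(s)\|_\X\le C|s|^{1/2}\|\beta\|_\X$, we obtain \eqref{A2}. For $\phi\in Y$, subtracting the
equations \eqref{eqT} for $Y$ and for $\Xs$ shows that
$\sT_Y(s)\beta-\phi=\sT_Y(s)(\phi-\sT(s)\beta)$. This implies \eqref{A3}.
\end{proof}

The bounds for $\sC$ and $\sR_Y$ contained in \eqref{A1} agree with \cite{FHS}. The gain lies in
$\sT_Y$. With the constants of \cite{FHS}, C\'ea's lemma would give the factor $|s|^4/(\Re s)^2$ in
\eqref{A3}.

\begin{remark}
The same bounds hold if data and solutions are measured through the unscaled Cauchy traces
$\tilde\psi=(s^{-1/2}\psi_\rD,s^{1/2}\psi_\rN)$. Indeed, put $k=|s|$. By \eqref{lift}, a Dirichlet
datum has a lifting with $\|G\|_k\le C\|\psi_\rD\|_{1/2}$. Inserting such liftings into
\eqref{green} bounds the normal traces of any $U\in\cD$ by $C\|U\|_k$. Together with the Dirichlet
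part of the lower bound and the Neumann part of the upper bound in \eqref{compare}, this proves
\eqref{compare} with $(\tilde a,\tilde b)$ in the two outer terms.
\end{remark}

\section{Estimates up to the imaginary axis}\label{secaxis}

In this section $\Sigma$ is compact, $Y\subset\Xs$ is a closed product space, and $k\ge1$. We write
$\|\cdot\|_{\cS_r}$ for the Schatten norms, with $\|\cdot\|_{\cS_\infty}$ the operator norm. On the
copies $\Omega_j^\pm$ put $d(x):=\operatorname{dist}(x,\Gamma_j)$, and define
\[
\chi_m:=\min\{1,(m+1-kd)_+\},\qquad m=1,\dots,6 .
\]
Thus $\chi_m=1$ for $d\le m/k$, $\chi_{m+1}=1$ on the support of $\chi_m$, and
$|\nabla\chi_m|\le k$. Multiplication by $\chi_m$ preserves $\cD$ and all traces, and
\begin{equation}\label{comm}
\|\cL(\chi_mU)-\chi_m\cL U\|\le Ck\|\chi_{m+1}U\| .
\end{equation}
Let $\Pi$ be the spectral projection of the self-adjoint operator $-\ri\cL_Y$ for the interval
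$[k/2,3k]$.

\subsection{A Hilbert--Schmidt estimate near the skeleton}

The next lemma expresses that only $O(k^2)$ waves of frequency about $k$ fit into the layer
$d\le3/k$.

\begin{lemma}\label{HS}
It holds that $\|\chi_2\Pi\|_{\cS_2}\le Ck$.
\end{lemma}

\begin{proof}
Let $P_1$ and $P_2$ be the projections of $\cH$ onto the scalar and the vector component. The
operators $k^{-1}\cL_Y\Pi$ and $k\cL_Y^{-1}\Pi$ have norm at most $3$ and commute with $\Pi$. We
use the following fact twice. If $\|KU\|\le\|K_1U\|+\|K_2U\|$ for all $U$, then $K$ factors
boundedly through $(K_1,K_2)$, and so
$\|K\|_{\cS_r}\le\sqrt2(\|K_1\|_{\cS_r}+\|K_2\|_{\cS_r})$.

\textbf{Part 1.} Let $Z$ be the space of all $w\in H^1(\cO)$ that vanish for $d>6/k$, with
$\|w\|_Z^2:=\|w\|_{L^2}^2+k^{-2}\|\nabla w\|_{L^2}^2$. Let $J:Z\to L^2(\cO)$ be the embedding. We
claim that
\begin{equation}\label{J}
\|J\|_{\cS_4}\le Ck^{1/2}.
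\end{equation}
Extend $w$ from each $\Omega_j^\pm$ to $\R^3$ by a bounded $H^1$ extension operator. The gradient
of the extension has norm at most $Ck\|w\|_Z$. For $\ell\in\mathbb N$, the layer
$\{d\le6/k\}$ meets at most $Ck^2\ell^3$ cubes of a grid with mesh size $1/(k\ell)$, because
$\Gamma_j$ is a compact Lipschitz surface. Replace $w$ in the layer by the means of its extension
over these cubes. By Poincar\'e's inequality, this approximates $J$ up to $C/\ell$ by an operator
of rank at most $Ck^2\ell^3$. Hence the $n$-th singular value of $J$ is at most
$C\min\{1,(k^2/n)^{1/3}\}$. Summing fourth powers gives \eqref{J}.

\textbf{Part 2.} Let $m\le5$ and $U=(u,\bq)\in\operatorname{ran}\Pi$. Since $\A\nabla u$ is the
vector component of $\cL U$, we have
\[
\|\chi_mu\|_Z\le C\bigl(\|\chi_{m+1}U\|+\|\chi_{m+1}k^{-1}\cL_YU\|\bigr).
\]
We factor $\chi_mP_1\Pi$ through $J$. H\"older's inequality for Schatten norms then yields
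\begin{equation}\label{scalar}
\|\chi_mP_1\Pi\|_{\cS_r}\le Ck^{1/2}\|\chi_{m+1}\Pi\|_{\cS_{r'}},\qquad\frac1r=\frac14+\frac1{r'} .
\end{equation}

\textbf{Part 3.} For the same $U$ let $(v,\mathbf r):=\cL_Y^{-1}U$, so that $\bq=\A\nabla v$. Both
$Y$ and $Y^\circ$ are invariant under $(\psi_\rD,\psi_\rN)\mapsto(\psi_\rD,0)$. Hence
$(\chi_m^2v,0)$ and $(0,\bq)$ belong to $\cD_Y$, and skew-symmetry gives
\[
\int_\cO\nabla(\chi_m^2v)\cdot\bar\bq+\chi_m^2v\,\dv\bar\bq=0 .
\]
It follows that, with norms in $L^2(\cO)$,
\[
c\|\chi_m\bq\|^2\le2k\|\chi_{m+1}v\|\,\|\chi_m\bq\|+\|\chi_mv\|\,\|\chi_m\dv\bq\| .
\]
Young's inequality leads to
\[
\|\chi_mP_2U\|\le C\bigl(\|\chi_{m+1}P_1k\cL_Y^{-1}U\|+\|\chi_{m+1}P_1k^{-1}\cL_YU\|\bigr).
\]
Therefore $\|\chi_mP_2\Pi\|_{\cS_r}\le C\|\chi_{m+1}P_1\Pi\|_{\cS_r}$. Together with
\eqref{scalar}, this gives $\|\chi_m\Pi\|_{\cS_r}\le Ck^{1/2}\|\chi_{m+2}\Pi\|_{\cS_{r'}}$ for
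$m\le4$. Two applications show that
\[
\|\chi_2\Pi\|_{\cS_2}\le Ck^{1/2}\|\chi_4\Pi\|_{\cS_4}\le Ck\|\chi_6\Pi\|_{\cS_\infty}\le Ck .\qedhere
\]
\end{proof}

\subsection{The weak-type estimate}

The following lemma is classical in substance, cf.\ \cite{N,AENSS} and \cite[\S6.1]{Y}. We prove
the maximal form that we need.

\begin{lemma}\label{herglotz}
Let $S$ be skew-adjoint, let $B$ be a Hilbert--Schmidt operator, and put $F(s):=B(s-S)^{-1}B^*$.
Then $\lim_{\sigma\downarrow0}F(\sigma+\ri\omega)$ exists in norm for almost every $\omega\in\R$.
With an absolute constant $C$,
\[
\Bigl|\Bigl\{\omega\in\R:\sup_{\sigma>0}\|F(\sigma+\ri\omega)\|>\tau\Bigr\}\Bigr|
\le C\|B\|_{\cS_2}^2/\tau\qquad\forall\tau>0 .
\]
\end{lemma}

\begin{proof}
The existence of the limits is the Birman--\`Entina theorem \cite[\S6.1]{Y}. The function
$X:=F/\tau$ is holomorphic on $\Cp$ with values in the trace class, and $X+X^*\ge0$. Hence
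\[
|\det(I+X)|^2=\det(I+X+X^*+X^*X)\ge1+\|X\|^2 .
\]
So $h:=\log|\det(I+X)|$ is harmonic and non-negative on $\Cp$. It satisfies
$h(s)\le\|X(s)\|_{\cS_1}\le\|B\|_{\cS_2}^2/(\tau\Re s)$. By the Herglotz representation, $h$ is
the Poisson integral of a positive measure $\nu$ on the imaginary axis whose mass is at most
$\pi\|B\|_{\cS_2}^2/\tau$. If $\|F(\sigma+\ri\omega)\|>\tau$, then
$h(\sigma+\ri\omega)>\frac12\log2$. In that case the Hardy--Littlewood maximal function of $\nu$
exceeds $\frac12\log2$ at $\omega$. The weak-type maximal inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thmB}
Let $\Sigma$ be compact and let $Y\subset\Xs$ be a closed product space.
\begin{enumerate}
\item For almost every $\omega\ge1$, the operators $\sC$, $\sT_Y$ and $\sR_Y$ at
$s=\sigma+\ri\omega$ converge in norm as $\sigma\downarrow0$. With $\sC(\ri\omega)$ defined by this
limit, \eqref{eqT} and \eqref{eqR} are uniquely solvable at $s=\ri\omega$, and their solution
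operators are the limits of $\sT_Y$ and $\sR_Y$.
\item For all $k\ge1$ and $t>0$, with $C$ independent of $k$, $t$ and $Y$,
\begin{align}
\Bigl|\Bigl\{\omega\in[k,2k]:\sup_{0<\sigma\le\omega}m_Y(\sigma+\ri\omega)>t\Bigr\}\Bigr|&\le Ck^3/t,\label{weakE}\\
\Bigl|\Bigl\{\omega\in[k,2k]:\sup_{0<\sigma\le\omega}\kappa_Y(\sigma+\ri\omega)>t\Bigr\}\Bigr|&\le Ck^4/t.\label{weakX}
\end{align}
\item For $\varepsilon,\delta>0$ there is a set $E$ with $|E|\le\delta$ such that
\[
\kappa_Y(\sigma+\ri\omega)\le C_\varepsilon\,\delta^{-1}\omega^4\log^{1+\varepsilon}(1+\omega)
\qquad\forall\omega\in[1,\infty)\setminus E,\quad0\le\sigma\le\omega .
\]
The set $E$ may depend on $Y$, but $C_\varepsilon$ does not.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s=\sigma+\ri\omega$ with $\omega\in[k,2k]$ and $0<\sigma\le\omega$. Then $k\le|s|\le3k$, so
$\|\cdot\|_{|s|}$ and $\|\cdot\|_k$ are uniformly equivalent. Apply Lemma~\ref{herglotz} with
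$S=\cL_Y$ and $B=\chi_2\Pi$. We have
\[
\chi_2(s-\cL_Y)^{-1}\chi_2=F(s)+F_0(s),\qquad F_0(s):=\chi_2(s-\cL_Y)^{-1}(I-\Pi)\chi_2 .
\]
The function $F_0$ is holomorphic near $\ri[k,2k]$, and $\|F_0(s)\|\le2/k$.

Let $G$ be a lifting of $(a,b)$. Then $\chi_1G$ is a lifting too, and
$\|\chi_1G\|_k\le C\|G\|_k$ by \eqref{comm}. Since $\chi_2=1$ on the support of $\chi_1$, formula
\eqref{rep} gives
\begin{equation}\label{loc}
\chi_2U=\chi_1G+(F(s)+F_0(s))(\cL-s)(\chi_1G).
\end{equation}
Hence $\|\chi_2U\|\le Ck^{-1/2}(1+k\|F(s)\|)\|G\|_k$. The field $\chi_1U$ has the same traces as
$U$. From $\cL U=sU$ and \eqref{comm} we get $\|\chi_1U\|_k\le Ck^{1/2}\|\chi_2U\|$. Thus
\begin{equation}\label{mF}
m_Y(s)\le C_1(1+k\|F(s)\|).
\end{equation}

\textbf{@ 2.} For $t\ge2C_1$, estimate \eqref{weakE} follows from \eqref{mF} and
Lemmas~\ref{HS} and \ref{herglotz} with $\tau=t/(2C_1k)$. For smaller $t$ it is trivial, since the
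interval has length $k$. Lemma~\ref{transfer} and \eqref{weakE} for $Y$ and $\{0\}$ give
\eqref{weakX}.

\textbf{@ 1.} Let $G$ depend linearly and boundedly on $(a,b)$, and suppose that
$F(\sigma+\ri\omega)$ converges. By \eqref{loc}, $\chi_2U$ converges in $\cH$, uniformly for bounded
data. By \eqref{comm} and $\cL U=sU$, the field $\chi_1U$ then converges in $\cD$. So $\sM_Y(s)$
converges in norm, and by \eqref{blocks} so do $\sT_Y(s)$ and $\sR_Y(s)$. The choice $Y=\{0\}$
gives the convergence of $\sC(s)$. Equations \eqref{eqT} and \eqref{eqR} pass to the limit. So do
the identities $\sR_Y(s)\sC(s)|_Y=I$ and $\sR_Y(s)|_{Y^\circ}=0$, which imply uniqueness.

\textbf{@ 3.} Use \eqref{weakX} with $k=2^n$ and
$t=C'_\varepsilon\delta^{-1}2^{4n}(n+1)^{1+\varepsilon}$, and sum over $n\ge0$. Add to $E$ the null
set from part~1.
\end{proof}

Negative frequencies are treated in the same way. Note that \eqref{A3} and part~3 give a
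polynomial quasi-optimality constant at most frequencies, without any condition on the mesh size.

\section{Optimality}\label{secopt}

We now take $n_\Omega=1$, $\Gamma_\rN=\Gamma$ and $p^\ext=1$. In this case
$\Xs=H^{1/2}(\Gamma)\times\{0\}=(\Xs)^\circ$.

\subsection{Lower bounds from surface modes}

\begin{definition}
Let $D\in\{\Omega,\R^3\}$ and $c_0,\omega,\eta>0$. A real function $z\in H^1(D)$ is an
\emph{$(\omega,\eta)$-surface mode on $D$} with constant $c_0$ if $\|z\|_{L^2(D)}\le1$ and
$\|z|_\Gamma\|_{1/2}\ge c_0\omega$, and if there is $f$ with $\|f\|_{L^2(D)}\le\eta$ such that
\[
\int_D\A\nabla z\cdot\nabla v-\omega^2zv=\int_Dfv\qquad\forall v\in H^1(D).
\]
\end{definition}

\begin{lemma}\label{lower}
Suppose that there is such a mode on $\Omega$. Then there is $\beta=(0,\varphi)$ with
$\|\beta\|_\X=1$ such that, for all $s\in\Cp$,
\begin{equation}\label{Theta}
\Re\pair{\sR(s)\beta}{\beta}\ \ge\ \Re\pair{\sT(s)\beta}{\beta}\ \ge\
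\frac{c_0^2\,\omega^2|s|^2\Re s}{(|s^2+\omega^2|+\eta)^2}.
\end{equation}
If there is such a mode on $\R^3$, the same lower bound holds for $\Re\pair{\sC(s)\beta}{\beta}$.
\end{lemma}

\begin{proof}
Choose $\varphi$ with $\|\varphi\|_{-1/2}=1$ and $\langle\varphi,z\rangle_\Gamma\ge c_0\omega$. For
$D\in\{\Omega,\Omega^+,\R^3\}$, let $w_D\in H^1(D)$ solve
\begin{equation}\label{neu}
\int_D\A\nabla w_D\cdot\nabla\bar v+s^2w_D\bar v=\langle\varphi,\bar v\rangle_\Gamma\qquad\forall v\in H^1(D).
\end{equation}
Put $U_D:=(sw_D,\A\nabla w_D)$, extended by zero. These fields satisfy $\cL U=sU$. The field
$U_\Omega$ solves \eqref{tp} for $Y=\Xs$ with data $(\beta,\frac12\beta)$. The field
$U_\Omega-U_{\Omega^+}$ solves it with data $(0,\beta)$. Finally, $[U_{\R^3}]=\beta$. By
\eqref{blocks},
\[
\sT(s)\beta=(sw_\Omega,0),\qquad\sR(s)\beta=(sw_\Omega+sw_{\Omega^+},0),\qquad
\sC(s)\beta=(sw_{\R^3},*).
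\]
Testing \eqref{neu} with $v=w_D$ gives
\[
\Re\langle sw_D,\bar\varphi\rangle_\Gamma
=\Re s\int_D\A\nabla w_D\cdot\nabla\overline{w_D}+|s|^2|w_D|^2\ \ge\ |s|^2\Re s\,\|w_D\|_{L^2}^2 .
\]
On the set $D$ that carries the mode, testing with $v=z$ gives
$c_0\omega\le(|s^2+\omega^2|+\eta)\|w_D\|_{L^2}$. The assertions follow.
\end{proof}

\begin{lemma}\label{axis}
Let $\Gamma$ be compact, and suppose that there is an $(\omega,\eta)$-surface mode on $\Omega$ with
$\omega\ge2$. Let $\eta/\omega\le\sigma\le1$ and $c_1:=c_0^2/(64\pi)$. Then
\[
\bigl|\{x\in[\omega-\sigma,\omega+\sigma]:\|\sT(\ri x)\|>c_1\omega^2/\sigma\}\bigr|\ge\sigma ,
\]
and likewise for $\sR$.
\end{lemma}

\begin{proof}
Put $t:=c_1\omega^2/\sigma$ and $\vartheta(s):=\pair{\sT(s)\beta}\beta$. This function is holomorphic
with non-negative real part. At $s_*:=\sigma+\ri\omega$ we have
$|s_*^2+\omega^2|+\eta\le4\sigma\omega$, so $|\vartheta(s_*)|\ge4\pi t$ by \eqref{Theta}. The
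harmonic function $h:=\Re\frac t{t+\vartheta}$ takes values in $[0,1]$, and
$h(s_*)\le1/(4\pi)$. Its boundary value is at least $\frac12$ wherever $|\vartheta(\ri x)|\le t$.
The Poisson kernel for $s_*$ is at least $1/(2\pi\sigma)$ on $[\omega-\sigma,\omega+\sigma]$. Hence
$|\vartheta(\ri x)|\le t$ holds on a part of this interval of measure at most $\sigma$. The same
proof applies to $\sR$.
\end{proof}

\subsection{Constant coefficients}

Write $x=(x',x_3)$, and let $B_r$ be the ball of radius $r$ about the origin. The next lemma is
proved in Appendix~\ref{appA}.

\begin{lemma}\label{ring}
There are absolute constants $c_0,C>0$ with the following property. For every $\omega>0$ and every
integer $N\ge21$ there is a function $g:\R^2\to[-4/\omega,0]$, with Lipschitz constant $20$ and
support in $\{|x'|<N/\omega\}$, such that $\{x_3>g(x')\}$ carries an
$(\omega,C\omega^2e^{-N/10})$-surface mode $z$ for $\A=\mathbb I$. The functions $z$ and $f$ have
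compact support in $B_{N/\omega}$. The part of the boundary inside this ball already contributes
$c_0^2\omega^2$ to $|z|_{1/2}^2$.
\end{lemma}

\begin{theorem}\label{thmC}
Let $\A=\mathbb I$ and $p=1$ in $\Omega$, and let $\Gamma_\rN=\Gamma$.
\begin{enumerate}
\item There is a Lipschitz epigraph $\Omega$ such that, for every extension $\A^\ext$,
\begin{equation}\label{C1}
\|\sT(s)\|\ge c\frac{|s|^2}{\Re s},\qquad\|\sR(s)\|\ge c\frac{|s|^2}{\Re s}
\end{equation}
for all $s\in\Cp$.
\item There is a bounded Lipschitz domain, and also an exterior one, for which \eqref{C1} holds
for all $s$ with $\Re s\ge|s|^{-1}\log^4(2+|s|)$.
\item In both cases there is an extension $\A^\ext$, independent of $s$, such that
$\|\sC(s)-\frac12\|\ge c|s|^2/\Re s$ for the same values of $s$.
\item For the domains in part~2, all large $k$ and all $k^3\le t\le k^5$,
\[
\bigl|\{\omega\in[k,2k]:\|\sT(\ri\omega)\|>t\}\bigr|\ge c\frac{k^4}{t\log^4k},
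\]
and likewise for $\sR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given pairs $(\omega_n,N_n)$, we translate the functions $g_n$ of Lemma~\ref{ring} horizontally so
that the associated discs of radius $r_n:=N_n/\omega_n$ are disjoint. The sum $g$ of the translates
has Lipschitz constant $20$. Each translated mode is a surface mode on every domain that agrees
with $\{x_3>g\}$ in the corresponding ball. Since $s^2+|s|^2=2s\Re s$, we also have
\begin{equation}\label{dist}
|s^2+\omega^2|\le2|s|\Re s+\bigl||s|^2-\omega^2\bigr| .
\end{equation}

\textbf{@ 1.} Enumerate all pairs with rational $\omega>0$ and $N\ge21$, and let
$\Omega:=\{x_3>g\}$. For given $s$, let $\omega\to|s|$ and $N\to\infty$ in \eqref{Theta}. By
\eqref{dist}, the right-hand side tends to $c_0^2|s|^2/(4\Re s)$.

\textbf{@ 2.} For $n\ge3$ put $\omega_n:=\sqrt n\log^2n$ and $N_n:=21+\lceil50\log\omega_n\rceil$.
Then $\omega_n\ge2$, the residuals satisfy $\eta_n\le C\omega_n^{-3}$, and
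\begin{equation}\label{gaps}
\omega_{n+1}-\omega_n\asymp\omega_n^{-1}\log^4\omega_n,\qquad r_n^2\le\frac C{n\log^2n}.
\end{equation}
The discs have finite total area, so they fit disjointly into a square $\{|x'|_\infty<L\}$ with
$L\ge4$. To see this, enclose each disc in a dyadic square of comparable size, and place these
squares in order of decreasing size in a dyadic square of larger area than their sum. Let $\Omega$
be either
\[
\{|x'|_\infty<2L,\ g<x_3<2L\}\qquad\text{or}\qquad\R^3\setminus\{|x'|_\infty\le2L,\ -2L\le x_3\le g\}.
\]
Let $s$ lie in the stated region. For large $|s|$, \eqref{gaps} provides $n$ with
$\omega_n\asymp|s|$, $\bigl||s|-\omega_n\bigr|\le C\Re s$ and $\eta_n\le C|s|\Re s$. Then
\eqref{Theta} and \eqref{dist} give \eqref{C1}. The remaining $s$ lie in a compact subset of $\Cp$,
where \eqref{Theta} for $n=3$ suffices.

\textbf{@ 3.} The map $\rho(x):=(x',2g(x')-x_3)$ is a bi-Lipschitz, measure-preserving involution
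that fixes the graph of $g$. Its Jacobian matrix $\rho'$ depends only on $x'$. Put
$\A^\ext:=\rho'(\rho')^{\mathsf T}$ in $\Omega^+$, which is bounded and uniformly positive. For each
of our modes $z$, the map $\rho$ takes the part of $\Omega$ in the corresponding ball into
$\Omega^+$. Extend $z$ and $f$ to this image by $z\circ\rho$ and $f\circ\rho$, and by zero
elsewhere. The extension $\tilde z$ lies in $H^1(\R^3)$, and a change of variables gives
\[
\int_{\Omega^+}\A^\ext\nabla\tilde z\cdot\nabla v-\omega^2\tilde zv
=\int_\Omega\nabla z\cdot\nabla(v\circ\rho)-\omega^2z\,(v\circ\rho)=\int_{\Omega^+}\tilde fv .
\]
So $\tilde z/\sqrt2$ is a surface mode on $\R^3$ with the same $\omega$ and $\eta$, and with
constant $c_0/\sqrt2$. Repeat the arguments above with the last statement of Lemma~\ref{lower}, and
note that $\pair\beta\beta=0$.

\textbf{@ 4.} Put $\sigma:=c_1k^2/t$, so that $c_1k^{-3}\le\sigma\le c_1/k$. By \eqref{gaps}, the
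interval $[k+1,2k-1]$ contains at least $ck^2/\log^4k$ of the $\omega_n$. For large $k$ they are
more than $2\sigma$ apart and satisfy $\eta_n/\omega_n\le\sigma$. Apply Lemma~\ref{axis} to each of
them and add the measures.
\end{proof}

\begin{remark}
A coercivity constant cannot exceed the inf-sup constant $1/\|\sR(s)\|$. Parts~1 and 3 therefore
show that the coercivity and continuity constants of \cite{FHS} have the optimal order at every
$s$. The data in Lemma~\ref{lower} satisfy $\beta(s)=s^{1/2}\beta$, so \eqref{A2} is optimal too.

The region in part~2 is maximal up to its logarithm. Suppose that $\Sigma$ is compact and that
\eqref{C1} holds on the segment $\epsilon/k+\ri[k,2k]$, where $0<\epsilon\le1\le k$. Then
\eqref{weakX} with $t=ck^3/(2\epsilon)$ gives $k\le C\epsilon k$. Hence $\epsilon$ is bounded below
independently of $k$.
\end{remark}

\subsection{Varying coefficients}

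A layered medium removes the logarithm from Theorem~\ref{thmC}(4). The construction is given in
Appendix~\ref{appB}.

\begin{lemma}\label{layer}
There are a rectangular box $\Omega$, a coefficient $\A$ that takes two values, constants
$c_0,c,C>0$ and an unbounded set of integers $k$ with the following property. The interval $[k,2k]$
contains at least $ck^2$ frequencies $\omega$, at mutual distance at least $1/(8k)$, each of which
has an $(\omega,Ck^{-3})$-surface mode on $\Omega$ with constant $c_0$.
\end{lemma}

\begin{theorem}\label{thmD}
For the configuration of Lemma~\ref{layer} there are arbitrarily large $k$ such that
\[
c\frac{k^4}t\le\bigl|\{\omega\in[k,2k]:\|\sT(\ri\omega)\|>t\}\bigr|\le C\frac{k^4}t
\qquad\text{for all }k^3\le t\le k^5 ,
\]
and likewise for $\sR$. In particular, Theorem~\ref{thmB}(3) becomes false if the logarithm is
omitted.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{weakX}. For the lower bound put
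$\sigma:=\min\{c_1,\frac1{20}\}k^2/t$, and discard the smallest and the largest frequency of
Lemma~\ref{layer}. The intervals $[\omega-\sigma,\omega+\sigma]$ around the others are disjoint and
lie in $[k,2k]$. For large $k$, Lemma~\ref{axis} applies to each of them, and the total measure is
at least $ck^2\sigma$.

Finally, fix $M\ge1$ and take $t=M(2k)^4$. The set on which $\|\sT(\ri\omega)\|>M\omega^4$ then has
measure at least $c/M$ in infinitely many disjoint intervals. So it has infinite measure.
\end{proof}

\section{Conclusion}\label{secconc}

Under the hypotheses of \cite{FHS}, the solution operator, the inverse of the skeleton operator and
the Calder\'on operator all have the worst-case order $|s|^2/\Re s$. For compact skeletons, the
distribution of their norms on and near the imaginary axis obeys the bound $k^4/t$. For the first
two operators this bound is attained on the axis.

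Some questions for narrower classes of problems are not settled here. Our lower bound for $\sC(s)$
uses a non-constant extension of $\A$, so it says nothing about the classical operators with the
free-space kernel. For constant coefficients a factor $\log^4k$ remains between
Theorem~\ref{thmB} and Theorem~\ref{thmC}(4). We also make no claim of optimality for smooth
boundaries or for the pure Dirichlet problem.

\appendix

\section{Proof of Lemma~\ref{ring}}\label{appA}

We first construct the mode at unit scale. Let $(r,\theta,x_3)$ be cylindrical coordinates. For $m$
modulo $2N$, let $y_m\in\R^2$ be the point with $r=N$ and $\theta=(2m+1)\pi/(2N)$. Neighbouring
points have a distance between $2$ and $\pi$. Put
\[
g(x'):=-20\sum_m(1-|x'-y_m|)_+,\qquad D:=\{x_3>g\}\cap B_{3N},\qquad D^+:=D\cap\{x_3>0\}.
\]
The set $P:=D\cap\{x_3<0\}$ consists of $2N$ disjoint conical pits $P_m$ with lateral walls $S_m$.
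They lie in $B_{2N}$ because $N\ge21$.

Let $V$ be the space of real functions in $H^1(D)$ that vanish on the spherical part of
$\partial D$. The reflections in the planes $\theta=l\pi/N$, $l\in\mathbb Z$, leave $D$ invariant.
Let $V_{\mathrm{odd}}$ consist of the functions in $V$ that are odd under all of them. Such a
function vanishes on these planes. The one-dimensional Friedrichs inequality in $\theta$ gives
\begin{equation}\label{barrier}
\int_{D^+}|\nabla v|^2\ge N^2\int_{D^+}\frac{v^2}{r^2}\ge\frac19\int_{D^+}v^2\qquad\forall v\in V_{\mathrm{odd}} .
\end{equation}

\textbf{Part 1: an eigenfunction below the barrier.} Let $\mu$ be the minimum of
$\int_D|\nabla v|^2$ over all $v\in V_{\mathrm{odd}}$ with $\|v\|_{L^2}=1$, and let $u$ be a
minimizer. Consider the function equal to $(-1)^mx_3$ in $P_m$ and to $0$ in $D^+$. It lies in
$V_{\mathrm{odd}}$, so
\[
\mu\le\frac{\int_0^{20}(1-y/20)^2\,dy}{\int_0^{20}y^2(1-y/20)^2\,dy}=\frac1{40}.
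\]
Integration along vertical segments gives
$\int_Pv^2\le C\int_{D^+}v^2+C\int_D|\nabla v|^2$ with an absolute constant. Together with
\eqref{barrier}, this shows that $\mu\ge c>0$ uniformly in $N$.

Averaging over the reflection group, with the determinant as weight, projects $V$ onto
$V_{\mathrm{odd}}$. This projection is orthogonal for both the $L^2$ product and the Dirichlet
form. Hence
\begin{equation}\label{eig}
\int_D\nabla u\cdot\nabla v=\mu\int_Duv\qquad\forall v\in V .
\end{equation}

\textbf{Part 2: decay.} Let $\Phi:=\frac15(|x|-2N)_+$, which vanishes on $P$. Inserting
$v=e^{2\Phi}u$ into \eqref{eig} gives
\[
\int_D|\nabla(e^\Phi u)|^2=\int_D(\mu+|\nabla\Phi|^2)e^{2\Phi}u^2
\le\frac1{40}\int_Pu^2+\Bigl(\frac1{40}+\frac1{25}\Bigr)\int_{D^+}e^{2\Phi}u^2 .
\]
We apply \eqref{barrier} to $e^\Phi u$ and use $\frac19-\frac1{40}-\frac1{25}>\frac1{40}$. This
yields $\int_{D^+}e^{2\Phi}u^2\le\int_Pu^2$. Consequently
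\begin{equation}\label{mass}
\int_Pu^2\ge\frac12,\qquad\int_De^{2\Phi}(u^2+|\nabla u|^2)\le C .
\end{equation}
Let $0\le\zeta\le1$ be a smooth function of $|x|$ that equals $1$ for $|x|\le5N/2$ and $0$ for
$|x|\ge5N/2+1$, with derivatives bounded independently of $N$. Put $z:=\zeta u$. On the support of
$\nabla\zeta$ the boundary is the plane $x_3=0$, where $\partial_3\zeta=0$. So \eqref{eig} and an
integration by parts give
\[
\int\nabla z\cdot\nabla v-\mu zv=\int fv\quad\forall v\in H^1(\{x_3>g\}),\qquad
f:=-2\nabla\zeta\cdot\nabla u-u\Delta\zeta .
\]
By \eqref{mass}, $\|f\|_{L^2}\le Ce^{-N/10}$.

\textbf{Part 3: the trace.} In $P_m$ the field $\xi:=(x'-y_m,0)$ satisfies $|\xi|\le1$ and
$\dv\xi=2$. It is tangential to the top of the pit. The divergence theorem for $u^2\xi$ gives
\[
2\int_{P_m}u^2\le\int_{S_m}u^2+\int_{P_m}u^2+\int_{P_m}|\nabla u|^2 .
\]
Hence $\sum_m\int_{S_m}u^2\ge\frac12-\frac1{40}$. One of the reflections maps $S_m$ onto $S_{m-1}$
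and changes the sign of $u$. Points of these two walls are at most $21$ apart. Thus
\[
\int_{S_m}\int_{S_{m-1}}\frac{|u(x)-u(y)|^2}{|x-y|^3}
\ge21^{-3}\int_{S_m}\int_{S_m}(u(x)+u(y))^2\ge2\cdot21^{-3}|S_m|\int_{S_m}u^2 .
\]
Since $z=u$ on the walls, summation over $m$ shows that they contribute at least an absolute
constant $c>0$ to $|z|_{1/2}^2$.

\textbf{Part 4: scaling.} Let $\ell:=\sqrt\mu/\omega$, so that $c/\omega\le\ell\le1/(6\omega)$.
Replace $g$ by $\ell g(\cdot/\ell)$ and $z$ by $\ell^{-3/2}z(\cdot/\ell)$. The Lipschitz constant
and the $L^2$ norm do not change, and $\mu$ becomes $\omega^2$. The norm of $f$ is multiplied by
$\ell^{-2}$, and the seminorm $|z|_{1/2}$ by $\ell^{-1}$. All supports lie within the radius
$3N\ell<N/\omega$, and the depth of the pits is $20\ell\le4/\omega$. \qed

\section{Proof of Lemma~\ref{layer}}\label{appB}

\textbf{Part 1: many separated tangential eigenvalues.} We use an averaging argument of the kind
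familiar from pair correlations of quadratic forms, cf.\ \cite{Sarnak}. For $K\in\mathbb N$ and
$\alpha\in[1,2]$, consider the $K^2$ numbers
\[
\tau_{mn}:=m^2+\alpha n^2\in[2K^2,12K^2],\qquad K\le m,n<2K .
\]
Let $Q_K(\alpha)$ count the quadruples $(m,n,m',n')$ with $|\tau_{mn}-\tau_{m'n'}|\le1$. If $n=n'$,
then $m=m'$, which accounts for $K^2$ quadruples. Now let $q:=|n-n'|\ge1$, so that
$2Kq\le|n^2-n'^2|\le4Kq$. The condition forces $|m-m'|\le4q$, which leaves at most $9qK$ pairs
$(m,m')$. For each pair it holds on a set of $\alpha$ of measure at most $1/(Kq)$. Therefore
$\int_1^2Q_K\,d\alpha\le10K^2$.

By Fatou's lemma there is $\alpha\in[1,2]$ with $Q_K(\alpha)\le11K^2$ for infinitely many $K$. We
fix this $\alpha$. For such $K$, the Cauchy--Schwarz inequality shows that the $\tau_{mn}$ occupy at
least $K^4/Q_K\ge K^2/11$ of the intervals $[i,i+1)$, $i\in\mathbb N$. So at least $K^2/22$ of them
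have mutual distance at least $1$. Choose a sequence of such $K$ with $K_1\ge10$ and
$K_{j+1}\ge K_j^2$.

\textbf{Part 2: the medium.} Let $\Omega:=\Omega'\times(0,1)$ with
$\Omega':=(0,\pi)\times(0,\pi/\sqrt\alpha)$, and let
$\A:=\operatorname{diag}(b(x_3),b(x_3),1)$. Here $b=1$ on $\bigcup_j(\pi/K_j,2\pi/K_j)$ and $b=4$
elsewhere. Fix $j\ge2$, and put $K:=K_j$ and $L:=\pi/K_{j-1}$. Then $L\ge\pi/\sqrt K$,
$2\pi/K\le L/5$, and $b=4$ on $(2\pi/K,L)$. For $\tau\in[2K^2,12K^2]$ define
\[
E(\tau):=\min\Bigl\{\int_0^L|\phi'|^2+\tau b\phi^2:\ \phi\in H^1(0,L),\ \phi(L)=0,\ \|\phi\|_{L^2}=1\Bigr\},
\]
and let $\phi$ be a minimizer. A sine function on $(\pi/K,2\pi/K)$ shows that
$\tau\le E(\tau)\le\tau+K^2$. Since $b\ge1$, we have
\begin{equation}\label{mono}
E(\tau')-E(\tau)\ge\tau'-\tau\qquad\text{for }\tau'\ge\tau .
\end{equation}

Let $\Phi(y):=K(y-2\pi/K)_+$. The function $\tau b-E-|\Phi'|^2$ is at least $4K^2$ on $(2\pi/K,L)$
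and at least $-K^2$ on $(0,2\pi/K)$. Testing the eigenvalue equation with $e^{2\Phi}\phi$ gives
\begin{equation}\label{ag1}
\int_0^L|(e^\Phi\phi)'|^2+4K^2\int_{2\pi/K}^Le^{2\Phi}\phi^2\le K^2\int_0^{2\pi/K}\phi^2 .
\end{equation}
In particular $\int_0^{2\pi/K}\phi^2\ge4/5$. Moreover $\phi'(0)=0$ and $|\phi''|\le36K^2|\phi|$, so
that $|\phi(y)|\le|\phi(0)|\cosh(6Ky)$. It follows that $\phi(0)^2\ge cK$.

\textbf{Part 3: the modes.} Let $e_{mn}$ be the $L^2(\Omega')$-normalized multiple of
$\cos(mx_1)\cos(\sqrt\alpha\,nx_2)$. It is a Neumann eigenfunction with eigenvalue $\tau_{mn}$. Take
$\phi$ for $\tau=\tau_{mn}$. Let $0\le\zeta\le1$ be a smooth cutoff that equals $1$ on $[0,L/2]$,
vanishes beyond $3L/4$, and satisfies $|\zeta^{(i)}|\le CL^{-i}$ for $i=1,2$. Put
\[
z:=e_{mn}(x')\,(\zeta\phi)(x_3),\qquad\omega:=E(\tau_{mn})^{1/2}\in[K,4K].
\]
The residual is $f=-e_{mn}(2\zeta'\phi'+\zeta''\phi)$. On the support of $\zeta'$ we have
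$\Phi\ge\sqrt K/2$, so \eqref{ag1} gives $\|f\|_{L^2}\le CK^2e^{-\sqrt K/2}\le CK^{-3}$.

A shift by $(\pi/m,0)$ changes the sign of $e_{mn}$, and $|\nabla e_{mn}|\le CK$. Hence, for a small
absolute constant $\epsilon$, all shifts $h$ within distance $\epsilon/K$ of $(\pi/m,0)$ satisfy
\[
\int_{\Omega'\cap(\Omega'-h)}|e_{mn}(x'+h)-e_{mn}(x')|^2\,dx'\ge c .
\]
Integration against $|h|^{-3}\,dh$ shows that the bottom face contributes at least
$cK\phi(0)^2\ge cK^2$ to $|z|_{1/2}^2$. So $z$ is a surface mode with a constant $c_0$ independent
of $j$, $m$ and $n$.

By Part~1 and \eqref{mono}, at least $K^2/22$ of these frequencies have mutual distance at least
$1/(8K)$. At least half of them lie in $[k,2k]$ for $k=K$ or for $k=2K$. \qed

\subsection*{List of notations}

\begin{tabular}{p{0.25\textwidth}p{0.68\textwidth}}
$\X$, $\Xs$, $Y^\circ$\dotfill & multi-trace space, single-trace space, polar of $Y$; see \S\ref{secset}\\
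$\cO$, $\cH$, $\cD$, $\cL$\dotfill & union of the $\Omega_j^\pm$, energy space, first-order operator and its domain; see \S\ref{secset}\\
$\sC$, $\sT_Y$, $\sR_Y$, $\kappa_Y$\dotfill & Calder\'on operator, solution operators and their largest norm; see \eqref{cald}--\eqref{eqR}\\
$\cL_Y$, $\sM_Y$, $m_Y$\dotfill & skew-adjoint realization, trace solution map and its energy norm; see \S\ref{secpot}\\
$\chi_m$, $\Pi$\dotfill & cutoffs at the skeleton and spectral projection; see \S\ref{secaxis}
\end{tabular}

\end{document}
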